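\documentclass[prd,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tq}{\tilde q}
\newcommand{\ts}{\tilde\sigma}
\begin{document}

\title{Hamilton and Lagrange formalism in the Coulomb gauge:\\ an exact connection to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Green's functions of the Hamilton and the Lagrange formalism are related by a Gaussian integration. In Coulomb gauge Yang-Mills theory this relation is only formal, because both sides contain divergent or ambiguous energy integrals. We show that it becomes exact if time and the temporal gauge field are continued together to $d$ dimensions. To all orders and for arbitrary external legs, the sum of the strict Coulomb gauge graphs is regular at $d=1$, is the same in both formalisms, and equals the perturbation series of the Christ-Lee Hamiltonian. No ordering term has to be added. The same functions are the limit of the interpolating gauges. This limit exists also when any number of renormalized quark loops is inserted, which proves for these insertions a conjecture of Andra\v{s}i and Taylor. Finally, all proper Hamilton functions are given in closed form in terms of dressed Lagrange functions. The results concern the energy integrations, with the spatial gluon momenta held fixed.
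\end{abstract}

\maketitle

\section{Introduction}

A quantum field theory can be written as a path integral over the fields alone, or over the fields and their momenta. Villalba-Ch\'avez, Alkofer and Schwenzer \cite{VAS} worked out what this implies for dressed correlation functions. They wrote the proper Lagrange functions as trees of Hamilton functions, and the Hamilton two-point functions as loops of Lagrange functions. For the higher Hamilton functions they gave a recursive procedure but no closed result. Related identities have since been studied in covariant gauges \cite{MBFM}.

The intended application was Coulomb gauge Yang-Mills theory, where the first order form has well-known advantages \cite{Zw98}. In this gauge, however, the connection relates integrals that have no value as they stand. The energy integrals at fixed spatial momenta diverge at one loop in the Lagrange formalism, and are ambiguous from two loops on in both formalisms. Moreover, the Hamilton operator contains the ordering terms $V_1+V_2$ of Schwinger and of Christ and Lee \cite{Schw,CL}, which appear in neither action. Cheng and Tsai \cite{CT} recognized that these two problems are linked.

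Two remedies have been pursued. The first approaches the Coulomb gauge through interpolating gauges \cite{Doust,BZ,NIK}. Doust \cite{Doust} resolved the ambiguities in this way to all orders, for transverse external fields and with all spatial momenta fixed, and recovered $V_1+V_2$. Andra\v{s}i and Taylor \cite{AT15} extended the two-loop analysis to non-transverse fields. Renormalization raises a further problem, since a divergent subgraph must be fully integrated and subtracted before the remaining energy integrals are done. For quark loops, Andra\v{s}i and Taylor \cite{AT18} verified the cancellation of the energy divergences in six sets of three-loop graphs. They conjectured that it is general, but had no proof.

The second remedy is split dimensional regularization \cite{LW,Leib,HL}, which stays in the strict Coulomb gauge and continues the measure of the loop energies. It assigns the value zero to the basic ambiguous two-loop integral \cite{Leib}. To our knowledge it has not been shown to reproduce the operator theory.

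Here we continue not only the measure but also the temporal gauge field, which becomes a vector with a field strength of its own. We obtain three results.
\begin{enumerate}
\item The strict Coulomb gauge rules of both formalisms, with no added term, then give the Green's functions of the Christ-Lee operator theory to all orders. Temporal, longitudinal, momentum and ghost legs are included. Continuing the measure alone is not sufficient.
\item The interpolating gauges converge to these functions. The convergence persists, at every loop order, in the presence of any number of renormalized quark loops.
\item All proper Hamilton functions follow from the Lagrange ones by one closed formula.
\end{enumerate}
The first two are the main results. The third is elementary and completes the decomposition of Ref.~\cite{VAS}.

Several of our tools are borrowed. Gauge-fixed fields are regarded as dressed gauge-invariant ones, following Dirac \cite{Dirac,LM}. Our auxiliary gauge reduces at $d=1$ to a gauge known from stochastic gauge fixing \cite{Zw81,CH}. Dimensional continuation of time has been used for quantum mechanical sigma models \cite{KC,BCN}, where a curvature counterterm is in general still needed.

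The plan of the paper is as follows. Sect.~II defines the continued functionals. Sect.~III connects them to each other and to the Hamilton operator. Quark loops and interpolating gauges are treated in Sect.~IV, and the proper Hamilton functions in Sect.~V. Sect.~VI displays the mechanism in a two-loop example, and Sect.~VII concludes. Three steps of the proofs are given in appendices.

\section{Functional equations}

\subsection{The gauge system}

We use Euclidean time $\tau$ and set $\hbar=1$. The spatial fields are collected in $q$, and a dot sums over all labels other than time. A Lie algebra with an invariant scalar product acts on $q$ and on the temporal field $\sigma$ by
\begin{equation}
\delta_\omega q=R(q)\omega\equiv R_0\omega+gT(\omega)q,\qquad
\delta_\omega\sigma=\partial\omega+g[\omega,\sigma].
\end{equation}
Here $T$ is a representation by antisymmetric matrices, and $T(\omega)R_0\omega'-T(\omega')R_0\omega=R_0[\omega,\omega']$. The potential $V(q)=\frac12q\cdot E^2q+O(g)$ is invariant. We define
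\begin{equation}
M(q)=R_0^{T}R(q),\qquad M_0=R_0^TR_0,\qquad \ell(q)=M_0^{-1}R_0^Tq,
\end{equation}
and let $P$ project on the transverse fields, $R_0^Tq=0$. We assume that $M_0>0$ and that $E>0$ on the transverse fields.

In Yang-Mills theory $q=A_i^a(\mathbf x)$, $R_0=\nabla$, $T=\ad$ and $V=\frac12\int d^3x\,B^2$. Then $M$ is the Faddeev-Popov operator, $M_0=-\nabla^2$ and $E^2=-\nabla^2P$.

By the operator theory we mean the Hamiltonian
\begin{equation}
H=-\tfrac12\,\partial_q^2+V(q)\quad\text{on gauge-invariant wave functionals}.
\label{H}
\end{equation}
Written in transverse coordinates and conjugated with $(\det M)^{1/2}$, it is the Weyl-ordered Coulomb Hamiltonian plus $V_1+V_2$. This is the way Christ and Lee obtained these terms \cite{CL}.

\subsection{Continuation of time}

Let $\tau$, $\sigma$ and the momentum field $p$ carry an index $\alpha=1,\dots,d$. With
\begin{equation}
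D_\alpha q=\partial_\alpha q-R(q)\sigma_\alpha,\qquad
F_{\alpha\beta}=\partial_\alpha\sigma_\beta-\partial_\beta\sigma_\alpha-g[\sigma_\alpha,\sigma_\beta],
\end{equation}
the gauge-invariant Lagrange and Hamilton actions are
\begin{align}
S_0&=\int d^d\tau\,\Big[\tfrac12(D_\alpha q)^2+\tfrac14F_{\alpha\beta}^2+V\Big],\label{S0}\\
I_0&=\int d^d\tau\,\Big[\tfrac12p_\alpha^2-ip_\alpha\cdot D_\alpha q+\tfrac14F_{\alpha\beta}^2+V\Big].
\end{align}
The term $F_{\alpha\beta}^2$ vanishes at $d=1$. For Yang-Mills theory, $S_0$ is simply the classical action in $d+3$ dimensions.

A gauge condition $\chi$ is imposed by adding $S_\chi=\int(i\lambda\cdot\chi+\bar c\cdot\delta_c\chi)$. The strict Coulomb gauge is
\begin{equation}
\chi_C=R_0^Tq-u .
\end{equation}
The source $u$ of the multiplier $\lambda$ generates the functions with non-transverse legs. The propagators at energy $k$ are
\begin{equation}
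\Delta^{qq}=\frac{P}{k^2+E^2},\qquad
\Delta^{\sigma\sigma}_{\alpha\beta}=\frac{\delta_{\alpha\beta}+k_\alpha k_\beta/M_0}{k^2+M_0}.
\label{prop}
\end{equation}
At $d=1$ the second one is the instantaneous propagator $1/M_0$.

The two generating functionals are
\begin{equation}
Z^H=\Big\langle e^{\int(J^q\cdot q+J^\sigma\cdot\sigma+J^p\cdot p)}\Big\rangle_{I_0+S_\chi},\qquad
Z^L=\big\langle e^{\mathcal J}\big\rangle_{S_0+S_\chi},
\end{equation}
where
\begin{equation}
\mathcal J[q,\sigma]=\int\Big[J^q\cdot q+J^\sigma_\alpha\cdot\sigma_\alpha+iJ^p_\alpha\cdot D_\alpha q+\tfrac12(J^p_\alpha)^2\Big].
\end{equation}
Both are normalized to one at vanishing sources. External energies and external indices $\alpha$ point along a fixed unit vector $n$.

\subsection{Rules of calculation}

All statements hold order by order in $g$ and in the sources. The derivations use only contractions of condensed indices and their relabeling, so they apply literally to a system with finitely many modes.

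In Yang-Mills theory we hold the spatial loop momenta of gluons and ghosts fixed at generic values. Two integrands are identified if they differ by a rerouting of these momenta. This is the setting in which energy divergences are discussed in Refs.~\cite{Doust,AT15,AT18}. Lines forced to have zero spatial momentum end on tadpoles, which vanish by color invariance. On all other lines $E^2$ and $M_0$ act as positive squared masses.

The energy integrals are thus ordinary massive Feynman integrals in $d$ dimensions. We use their standard properties \cite{Collins}.
\begin{itemize}
\item[(i)] They are meromorphic in $d$, linear in the integrand, and invariant under shifts and reflections of the loop energies.
\item[(ii)] They vanish if the integrand is a polynomial in one loop energy.
\item[(iii)] If every subintegration converges by power counting at $d=1$, they are analytic there and equal the ordinary integral.
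\end{itemize}
It follows from (i) and (ii) that an invertible change of variables which is local in $\tau$ leaves correlation functions unchanged \cite{tHV}. The additional graphs cancel in pairs, except for loops in which every propagator has been canceled, and these vanish by (ii).

In particular, the shift $p\to p+iDq+J^p$ gives
\begin{equation}
Z^H=Z^L\equiv Z\qquad\text{for all }d.
\label{HL}
\end{equation}
What has to be shown is that $Z$ has a limit at $d=1$ in the Coulomb gauge, and that this limit is the right one.

\section{The connection between Lagrange and Hamilton formalism}

\subsection{Coulomb variables}

With $f(x)=(e^x-1)/x$, a finite gauge transformation reads
\begin{equation}
q^\omega=e^{gT(\omega)}q+f(gT(\omega))R_0\omega,\qquad
\sigma^\omega=e^{g\ad\omega}\sigma+f(g\ad\omega)\,\partial\omega .
\end{equation}
Every configuration can be written uniquely as
\begin{equation}
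(q,\sigma)=(\tq,\ts)^\omega,\qquad R_0^T\tq=u .
\label{var}
\end{equation}
Indeed, at $g=0$ this is solved by $\omega=\ell(q)-M_0^{-1}u$, and the higher orders follow by iteration. Thus $\omega$ and $\tq$ are functions of $q(\tau)$ and $u(\tau)$ without time derivatives. The fields $\tq$ and $\ts$ are gauge invariant.

Put $O=e^{gT(\omega)}$. Covariance gives $\partial_\alpha\tq-R(\tq)\ts_\alpha=O^{-1}D_\alpha q$. Applying $R_0^T$ we find
\begin{equation}
\ts_\alpha=M(\tq)^{-1}\big(\partial_\alpha u-R_0^TO^{-1}D_\alpha q\big).
\end{equation}
The source term of the Coulomb fields is therefore at most linear in the velocity,
\begin{equation}
\mathcal J[\tq,\ts]=\int\big(U+X_\alpha\cdot D_\alpha q\big),
\label{UX}
\end{equation}
with
\begin{align}
U&=J^q\cdot\tq+J^\sigma_\alpha\cdot M(\tq)^{-1}\partial_\alpha u+\tfrac12(J^p_\alpha)^2,\label{U}\\
X_\alpha&=O\big[\,iJ^p_\alpha-R_0M(\tq)^{-1\,T}J^\sigma_\alpha\big].\label{X}
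\end{align}
As functions of $q$, $U$ is invariant and $X_\alpha$ is an invariant vector field.

We call a gauge condition admissible if it is linear in $q$ and $\sigma$ up to a field-independent term, and if its free Faddeev-Popov operator is $-a\partial^2+b$ with $a\ge0$ and $b>0$. In Appendix~A we show that, for any functional $\mathcal F$,
\begin{equation}
\big\langle\mathcal F[\tq,\ts]\big\rangle_\chi\quad\text{is the same for all admissible }\chi .
\label{indep}
\end{equation}
This is an identity of meromorphic functions of $d$. For $\chi=\chi_C$ the field equation of $\lambda$ sets $\omega=0$. Hence the Coulomb gauge functional can be computed in any admissible gauge,
\begin{equation}
Z_C=\Big\langle\exp\int\big(U+X_\alpha\cdot D_\alpha q\big)\Big\rangle_\chi .
\label{master}
\end{equation}
Ghost loops vanish in the Coulomb gauge by (ii). Ghost sources therefore only add the invariant term $\bar\eta\cdot M(\tq)^{-1}\eta$ to $U$, and are covered by the rest of this section.

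\subsection{An auxiliary gauge}

For a constant $m>0$, and with $\partial_n=n_\alpha\partial_\alpha$, we choose
\begin{equation}
\chi_m=m(m+\partial_n)\,\ell(q)-(mn_\alpha+\partial_\alpha)\sigma_\alpha .
\end{equation}
Its free Faddeev-Popov operator is $m^2-\partial^2$, so it is admissible.

The propagators in this gauge are those of the fields $q-R_0\omega_0$ and $\sigma-\partial\omega_0$, where $\omega_0=(m^2-\partial^2)^{-1}\chi_m(q,\sigma)$. These fields are gauge invariant in the free theory, so their propagators may be evaluated in the Feynman gauge. The kernel of $\omega_0$ has degree $-1$ in $k$. Hence all propagators are rational functions of degree at most $-2$ with massive denominators.

Every vertex contains at most one time derivative. This includes the ghost vertices and, by Eq.~(\ref{UX}), the source vertices. At $d=1$ a connected subgraph with $I$ lines and $v$ vertices thus has degree of divergence at most
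\begin{equation}
(I-v+1)-2I+v=1-I .
\label{count}
\end{equation}
The only marginal case is a line that begins and ends at the same vertex. Such a loop factors out of the graph. Its part odd in $k$ vanishes by (i), and its even part has degree at most $-2$.

By (iii), every graph on the right of Eq.~(\ref{master}) is therefore analytic at $d=1$. Its value is the ordinary integral, with self-contractions integrated symmetrically.

\subsection{The operator form}

At $d=1$ the auxiliary condition factorizes, $\chi_m=(m+\partial)(m\ell(q)-\sigma)$. It sets $\sigma=m\ell(q)$, so that
\begin{equation}
Dq=\dot q-B(q),\qquad B(q)=mR(q)\ell(q).
\end{equation}
The vector field $B$ is tangent to the gauge orbits.

The ghost operator is $(m+\partial)(m-\partial+N)$, with $N=m(M_0^{-1}M(q)-1)+g\ad\sigma$. The first factor drops out of the loops and leaves the propagator $1/(m-ik)$, which is supported on a half-line in time. Loops with two or more vertices therefore vanish. The loop with one vertex gives $\exp(\frac12\int\tr N)$. Since $T$ and $\ad$ are traceless,
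\begin{equation}
\dv B=m\tr\big(M_0^{-1}M(q)\big)=\tr N+\text{const}.
\end{equation}
Eq.~(\ref{master}) has thus become the perturbation series of the Lagrangian
\begin{equation}
L_m=\tfrac12(\dot q-B)^2-\tfrac12\dv B+V-U-X\cdot(\dot q-B).
\end{equation}

This has the form $\frac12\dot q^2-h\cdot\dot q+Y$, with $h=B+X$ and a flat kinetic term. For such a Lagrangian the Feynman rules with symmetric self-contractions are the Dyson series of the Weyl-ordered operator $-\frac12(\partial_q-h)^2+Y$; see, e.g., Ref.~\cite{dB}. The $\delta$ function in the contraction of two velocities supplies the term $-\frac12h^2$. It causes no ambiguity, because no vertex contains a second velocity.

Inserting $Y=\frac12B^2-\frac12\dv B+X\cdot B+V-U$ we obtain the operator $H(\tau)+B\cdot\partial_q$, where
\begin{equation}
H(\tau)=-\tfrac12(\partial_q-X)^2+V-U .
\label{Htau}
\end{equation}
Now $H(\tau)$ maps invariant functionals to invariant ones, and $B\cdot\partial_q$ annihilates them. Appendix~C shows that the vacuum amplitude involves only invariant functionals. The gauge term therefore drops out, and we arrive at the following result.

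\begin{quotation}\noindent
{\bf Statement 1.} {\em At every order the strict Coulomb gauge functionals of the Hamilton and the Lagrange formalism are equal and regular at $d=1$. Their value is
\begin{equation}
Z_C=\langle0|\,\mathrm T\exp\Big\{-\int d\tau\,[H(\tau)-\mathcal E_0]\Big\}|0\rangle ,
\label{main}
\end{equation}
where $|0\rangle$ and $\mathcal E_0$ are the perturbative ground state and energy of the Christ-Lee Hamiltonian (\ref{H}), and $H(\tau)$ is given by Eqs.~(\ref{U}), (\ref{X}) and (\ref{Htau}).}
\end{quotation}

Proper functions are finite sums of products of connected functions and free inverse propagators. They are therefore regular as well.

For $J^\sigma=u=0$ and transverse $J^p$, Eq.~(\ref{Htau}) reduces to
\begin{equation}
H(\tau)=H-J^q\cdot\tq-J^p\cdot\hat\pi,\qquad
\hat\pi=-i(\det M)^{-1/2}\,\partial_{\tq}\,(\det M)^{1/2}.
\end{equation}
Here we used that the flat measure is $\det M(\tq)\,d\tq$ times the group measure. The transverse part of $p$ thus represents exactly the canonical momentum of Ref.~\cite{CL}. For $u\ne0$, Eq.~(\ref{main}) gives an operator representation of the effective action with non-transverse fields. In Ref.~\cite{AT15} this effective action was considered inaccessible to the Christ-Lee approach.

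\section{Quark loops and the limit of the interpolating gauges}

We now add to the Yang-Mills actions the functional $S_f[q,\sigma]=-\ln\det(\gamma\cdot D+m_f)$ of massive quarks in $d+3$ dimensions. As in Ref.~\cite{AT18}, each quark loop is integrated over all its momentum components and minimally subtracted before the gluon energies are integrated. The subtracted functional is gauge invariant.

Let $Q_n$ be its vertex with $n$ gluon legs. The vertex $Q_2$ is the transverse quadratic tensor times a scalar function $\Pi_f(k^2+\mathbf k^2)$. Let $\kappa$ be one plus the largest energy entering a vertex. The known asymptotics of renormalized one-loop graphs \cite{Wein} give, for every $\delta>0$,
\begin{equation}
|\Pi_f|\le C\kappa^\delta,\qquad |Q_3|\le C\kappa^{1+\delta},\qquad |Q_n|\le C\kappa^\delta\quad(n\ge4).
\label{Qb}
\end{equation}
Since $S_f[q,\sigma]=S_f[\tq,\ts]$, the quark loops can be included in $\mathcal F$. Eqs.~(\ref{HL}), (\ref{indep}) and (\ref{master}) remain valid.

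The interpolating gauges are defined by
\begin{equation}
\chi_\theta=R_0^Tq-\theta^2\partial_\alpha\sigma_\alpha-u-\theta\sqrt\xi\,\nu ,
\end{equation}
where $\nu$ is a Gaussian field with unit propagator. Integrating over $\nu$ and $\lambda$ at $u=0$ produces the term $(R_0^Tq-\theta^2\partial\cdot\sigma)^2/(2\xi\theta^2)$. The choice $\xi=1$ is the flow gauge of Refs.~\cite{Doust,AT15,AT18}, and $\xi=0$ is the Landau-Coulomb gauge of Ref.~\cite{BZ}.

For $\theta>0$ this gauge is admissible, with $\nu$ treated as a spectator. By the argument of Sect.~III\,B its propagators have degree at most $-2$, and its vertices have at most one derivative. Appendix~B then shows that its functional $Z_\theta$ at $d=1$ is given by the ordinary Feynman integrals.

The field equation of $\lambda$ allows us to set $\chi_\theta=0$ in any correlation function that does not contain $\lambda$. In the variables (\ref{var}) this condition says that $\omega=w$, where
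\begin{equation}
w=\mathcal G\Big\{\theta^2\partial_\alpha\big[e^{g\ad w}\ts_\alpha+(f(g\ad w)-1)\partial_\alpha w\big]
+\theta\sqrt\xi\,\nu-R_0^T\big(\tq^{\,w}-\tq-R_0w\big)\Big\}
\label{w}
\end{equation}
and $\mathcal G=(M_0-\theta^2\partial^2)^{-1}$. Iteration in $g$ expresses $w$ as a sum of trees. Every tree has at least one leaf, and every leaf is $\theta^2\mathcal G\,\partial\cdot\ts$ or $\theta\sqrt\xi\,\mathcal G\nu$.

The sources now depend only on $\tq$, $\ts$ and $\nu$. By Eq.~(\ref{indep}) we may pass to the auxiliary gauge,
\begin{equation}
Z_\theta=\Big\langle\exp\mathcal J\big[(\tq,\ts)^w\big]\Big\rangle_{\chi_m}.
\label{Ztheta}
\end{equation}
All dependence on $\theta$ now sits in $w$. The graphs without $w$ add up to $Z_C$.

Appendix~B shows that every graph of Eq.~(\ref{Ztheta}) is regular at $d=1$, and that every graph containing $w$ is $O(\theta^{1-\delta})$. The reason is again Eq.~(\ref{count}). A contribution of order $\theta^0$ could arise only from a single self-contraction, and that contribution is odd in the loop energy. We conclude:

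\begin{quotation}\noindent
{\bf Statement 2.} {\em Let any number of renormalized quark loops be included. At every order the strict Coulomb gauge functional is regular at $d=1$. For every $\xi\ge0$ and $\delta>0$, each connected or proper function of $q$, $\sigma$, $p$ and $\lambda$ in the interpolating gauge differs from its strict Coulomb gauge value by $O(\theta^{1-\delta})$ as $\theta\to0$. This holds in both formalisms.}
\end{quotation}

The claim for proper functions follows from that for connected ones. With $\lambda$ retained, the free inverse propagator is a polynomial in $\theta^2$ and is invertible at $\theta=0$.

Statement~2 establishes the conjecture of Ref.~\cite{AT18} for quark loop insertions. Without quarks it contains the finiteness results of Refs.~\cite{Doust,AT15}, and it identifies the limit with Eq.~(\ref{main}).

\section{Decomposition of proper Hamilton correlation functions}

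Let $\Phi=(q,\sigma,\lambda)$, and let $\Gamma[\bar\Phi]$ be the Lagrange effective action. We write $J$ for $J^p$. Let $\Gamma[\bar\Phi;J]$ be the Legendre transform of $\ln Z$ with respect to the sources of $\Phi$ only. By Eq.~(\ref{HL}) the Hamilton effective action is
\begin{equation}
\Gamma^H[\bar\Phi,\bar p]=\operatorname*{stat}_{J}\Big\{\Gamma[\bar\Phi;J]+\int J\cdot\bar p\Big\}.
\label{stat}
\end{equation}

The only part of $\mathcal J$ that is nonlinear in the fields is the two-leg vertex $-igJ_\alpha\cdot T(\sigma_\alpha)q$, which we call a $J$-vertex. Expanding in it writes $\ln Z$ as a sum of graphs made of $J$-vertices and connected Lagrange functions. Each connected function is in turn a sum of trees of proper ones. Hence $\ln Z$ is the sum of those connected graphs of the ``action'' $\Gamma[\Phi]-\int(iJ\cdot Dq+\frac12J^2)$ in which every closed path passes through a $J$-vertex.

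A graph has this property if and only if all its one-particle irreducible parts have it. The Legendre transformation therefore selects the irreducible graphs in the usual way:
\begin{equation}
\Gamma[\bar\Phi;J]=\Gamma[\bar\Phi]-\int\big(iJ\cdot D\bar q+\tfrac12J^2\big)-\Lambda[\bar\Phi,J].
\end{equation}
Here $\Lambda$ is the sum of all one-particle irreducible vacuum graphs, with at least one loop, in which every closed path passes through a $J$-vertex. The lines are the dressed propagators $(\Gamma^{(2)}[\bar\Phi])^{-1}$, and the other vertices are $-\Gamma^{(n)}[\bar\Phi]$ with $n\ge3$.

Put $y=\bar p-iD\bar q$ and $J=y+j$ in Eq.~(\ref{stat}). What remains is the stationary value of $-\frac12\int j^2-\Lambda[\bar\Phi,y+j]$, which is a sum of trees.

\begin{quotation}\noindent
{\bf Statement 3.} {\em For arbitrary background fields,
\begin{equation}
\Gamma^H[\bar\Phi,\bar p]=\Gamma[\bar\Phi]+\tfrac12\int y^2+\sum_{\text{trees }t}\frac1{|\mathrm{Aut}\,t|}\prod_{v\in t}\Big(-\frac{\delta^{\,n_v}\Lambda[\bar\Phi,y]}{\delta y^{\,n_v}}\Big),
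\label{closed}
\end{equation}
where $n_v$ is the valence of the vertex $v$ and the edges contract indices with the unit kernel.}
\end{quotation}

The first terms of the sum are $-\Lambda+\frac12\int(\delta\Lambda/\delta y)^2$. The part of $\Lambda$ of order $J^n$ consists of finitely many dressed graphs with at most $n$ loops, since opening the $J$-vertices leaves a forest. For $n=2$ and vanishing background these are the three graphs found in Ref.~\cite{VAS}.

The functional $\Gamma[\bar\Phi;J]$ is regular at $d=1$ by Statements 1 and 2, and hence so is $\Lambda$. Its loops must, however, be evaluated with the $d$-dimensional dressed functions before the limit is taken. This gives a definite meaning to the Coulomb gauge relations of Ref.~\cite{VAS}. Legendre transformations with respect to composite sources are treated more generally in Ref.~\cite{Ans}.

\section{An Abelian example}

Take $q=(q_1,q_2)$, $R(q)\omega=g\omega\,(-q_2,\,v+q_1)$ and $V=\frac12E^2(r-v)^2$, where $r^2=(v+q_1)^2+q_2^2$. We expand in $g$ at fixed $M_0=g^2v^2$. The operator (\ref{H}), conjugated with $r^{1/2}$, is
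\begin{equation}
-\tfrac12\partial_r^2-\frac1{8r^2}+V .
\end{equation}
The middle term is the Christ-Lee potential of this model. It shifts the vacuum energy by $-1/(8v^2)$ at two loops.

In the Coulomb gauge, $q_2=0$, the vertices are $g^2vq_1\sigma_\alpha^2+\frac12g^2q_1^2\sigma_\alpha^2$. The loop $\int_k\Delta^{\sigma\sigma}_{\alpha\alpha}=(d-1)\int_k(k^2+M_0)^{-1}$ vanishes at $d=1$. The only remaining two-loop graph is
\begin{equation}
\delta\mathcal E_0=-g^4v^2\int_k\int_l\frac{\Delta^{\sigma\sigma}_{\alpha\beta}(k)\Delta^{\sigma\sigma}_{\alpha\beta}(l)}{(k+l)^2+E^2}.
\end{equation}
From Eq.~(\ref{prop}),
\begin{equation}
M_0^2\,\Delta^{\sigma\sigma}_{\alpha\beta}(k)\Delta^{\sigma\sigma}_{\alpha\beta}(l)
=1+\frac{(d-1)M_0^2-\big[k^2l^2-(k\cdot l)^2\big]}{(k^2+M_0)(l^2+M_0)} .
\end{equation}
The term $1$ integrates to zero by (ii). The term with $d-1$ multiplies a convergent integral and drops out.

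The Gram determinant in square brackets vanishes at $d=1$, but its integral is logarithmically divergent. Introduce Feynman parameters $x_i$ with $\sum x_i=1$, and let $\mathcal U=x_1x_2+x_2x_3+x_3x_1$. The integral of the Gram determinant over the three denominators is
\begin{equation}
\frac{d(d-1)\Gamma(1-d)}{4(4\pi)^d}\int d^2x\;\mathcal U^{-d/2-1}\big[(x_1+x_2)M_0+x_3E^2\big]^{d-1}
\;\longrightarrow\;-\frac18 ,
\end{equation}
where we used $\int d^2x\,\mathcal U^{-3/2}=2\pi$. Hence
\begin{equation}
\delta\mathcal E_0=-\frac{g^4v^2}{8M_0^2}=-\frac1{8v^2},
\end{equation}
in agreement with the operator theory. The ordering term is the product of an evanescent factor and a pole.

If only the measure is continued, or if $F_{\alpha\beta}^2$ is omitted, the $\sigma$ propagator stays constant. All $\sigma$ loops then vanish, and the ordering term is lost. The evanescent part of Eq.~(\ref{S0}) is therefore essential.

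\section{Summary and Outlook}

The connection between the Hamilton and the Lagrange formalism holds exactly in the strict Coulomb gauge once time and the temporal gauge field are continued together. Both sets of Feynman rules then follow from the classical action, and both reproduce the Christ-Lee operator theory to all orders. The interpolating gauges converge to the same Green's functions, also in the presence of renormalized quark loops. All proper Hamilton functions are given by Eq.~(\ref{closed}).

We have not performed the spatial integrations of gluon loops, and we make no claim about their renormalization. In particular, Statement~2 does not cover divergent gluon subgraphs that are integrated and subtracted before the limit $\theta\to0$. Eq.~(\ref{Ztheta}) may be a useful starting point for that problem, since it confines the dependence on $\theta$ to tree kernels.

\appendix

\section{Independence of the gauge condition}

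We prove Eq.~(\ref{indep}). The change of variables (\ref{var}) is local in time, and so is its inverse. It turns $S_0$ into $S_0[\tq,\ts]$, which does not depend on $\omega$.

An infinitesimal gauge transformation with parameter $c$ leaves $\tq$ and $\ts$ fixed. It changes $\omega$ by $c'=K(\omega)c$, where $K=1+O(g)$ contains no time derivative. We take $c'$ as the new ghost field. Then
\begin{equation}
S_\chi=-s\int\bar c\cdot\chi(\tq,\ts,\omega),\qquad s\omega=c',\quad s\bar c=-i\lambda ,
\end{equation}
where $s$ is an odd derivation that annihilates all other fields. It is linear and nilpotent, and it leaves the quadratic action invariant. By Wick's theorem the free expectation value of any $s$-variation vanishes.

Write $\chi=\chi^{(0)}+g\chi^{(1)}$, with $\chi^{(0)}$ the part of order $g^0$, and replace $g\chi^{(1)}$ by $tg\chi^{(1)}$. At each order $\langle\mathcal F\rangle$ is a polynomial in $t$. Both $\mathcal F$ and the action are $s$-invariant, so the $t$-derivative is the free expectation value of an $s$-variation and vanishes. We may therefore set $t=0$.

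At $t=0$ the ghosts decouple, and $\omega$ occurs only in the term $i\lambda\cdot(-a\partial^2+b)\omega$. Integration over $\omega$ sets $\lambda=0$. What remains are the Feynman rules of $S_0[\tq,\ts]$ with $R_0^T\tq=u$, which do not refer to $\chi$.

\section{Power counting}

We treat together the graphs of the auxiliary gauge, those of the interpolating gauges at fixed $\theta$, and those of Eq.~(\ref{Ztheta}).

A \emph{line} is a chain of propagators and insertions of $Q_2$. It is a rational function of degree at most $-2$ times a power of $\Pi_f$. A $\nu$ propagator is counted as a line of degree $-2$ with one derivative at each end. A \emph{tree} is a source vertex together with the solutions of Eq.~(\ref{w}) attached to it, and its kernels $\mathcal G$ are called \emph{branches}. For the graphs with trees we put $\mu=1/\theta\ge1$. The arbitrarily small exponents $\delta$ of Eq.~(\ref{Qb}) are suppressed.

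\subsection{Averaging}

A \emph{self-contraction} is a line that begins and ends on the same polynomial vertex or on the same tree. Its energy $k_i$ can be chosen as a loop variable that flows only through this line and that vertex or tree. We average the integrand over $k_i\to-k_i$ for all $i$. By (i) this does not change the integral.

The averaged integrand is a finite sum of terms. Each is a rational function with massive denominators times factors $\Pi_f$ and $Q_n$. These factors are even in every $k_i$.

We apply Weinberg's theorem \cite{Wein} in the following form. For a subspace $\Sigma$ of the space of the loop energies and $\mu$, let $\alpha(\Sigma)$ be the exponent with which the integrand grows along $\Sigma$. Define
\begin{equation}
\rho(\Sigma)=\alpha(\Sigma)+\dim\big(\Sigma\cap\{\mu=0\}\big).
\end{equation}
If $\rho<0$ for all nonzero $\Sigma$ on which $\mu$ is constant, the integral converges absolutely. It is then $O(\mu^{\rho_*+\delta})$, where $\rho_*$ is the maximum of $\rho$ over the subspaces on which $\mu$ varies.

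We show that $\rho\le-1$ in the first case, and also in the second if the graph contains a tree with at least one $w$.

\subsection{Degree of a tree}

Call a line or branch \emph{hard} if its energy varies along $\Sigma$, and \emph{soft} otherwise. If $\mu$ varies, we regard each tree as one vertex. If $\mu$ is constant, we cut the soft branches and regard each remaining piece as a vertex.

For a hard branch, and for every branch if $\mu$ varies, the kernels
\begin{equation}
\mathcal G=\frac{\mu^2}{k^2+M_0\mu^2},\qquad
\theta^2k\,\mathcal G=\frac{k}{k^2+M_0\mu^2},\qquad
\theta\,\mathcal G=\frac{\mu}{k^2+M_0\mu^2}
\end{equation}
have degrees at most $0$, $-1$ and $-1$.

We call $\ts$, $\partial w$, $\nu$ and $O^{-1}Dq$ velocities. Each term of Eq.~(\ref{w}) contains at most one velocity, and then it also contains $\theta^2\partial\mathcal G$ or $\theta\mathcal G$. By induction in $g$, the kernel of $w$ on such a branch has degree at most $0$, and each velocity has degree at most $1$. The source vertex, and the top vertex of any piece, contains at most one velocity. Hence every tree or piece has degree at most $1$, like an ordinary vertex.

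Suppose that $\mu$ varies. A leaf with no hard line attached has degree at most $-1$. Such a leaf lowers the degree of its tree to at most $0$. A tree that contains $w$ and has no hard line at all has degree at most $-1$.

\subsection{Degree of a subspace}

The dimension of $\Sigma\cap\{\mu=0\}$ is at most the number of loops formed by the hard lines. All vertices have degree at most $1$, including $Q_n$ for $n\ge3$. As in Eq.~(\ref{count}), a connected component with $I$ hard lines contributes at most $1-I$ to $\rho$. If $\mu$ varies, each tree with $w$ but without hard lines contributes at most $-1$.

Thus $\rho\le-1$ for each term of the average, with one possible exception. Every component may be a single line closing on a vertex of degree exactly $1$, with $\Sigma$ spanned by the energies of these lines and possibly $\mu$.

Such a vertex cannot be $Q_3$, since the graph would then vanish by color invariance. The lines in question are therefore self-contractions. The factor belonging to one of them depends on no variable of $\Sigma$ other than $k_i$ and $\mu$. Apart from powers of $\Pi_f$, its leading term is a rational function of $(k_i,\mu)$, homogeneous of degree $-1$.

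This leading term is even in $\mu$. An unpaired factor $\theta$ would require a soft $\nu$ leaf, which lowers the degree of the tree. The leading term is consequently odd in $k_i$, and it cancels in the average. Hence $\rho\le-1$ in the exceptional case too.

All averaged integrals thus converge at $d=1$, and are analytic there by (iii). Those containing $w$ are $O(\mu^{-1+\delta})=O(\theta^{1-\delta})$.

\section{Reduction to invariant states}

Let $\mathcal P$ be the space of formal series in $g$ whose coefficients are polynomials in $q$ times $\Psi_0=\exp(-\frac12q\cdot Eq)$. The Gaussian $\Psi_0$ depends only on the transverse field. Put $H_m=H+B\cdot\partial_q$, now acting on all of $\mathcal P$.

At $g=0$, $H_m$ consists of oscillators for the transverse modes and of operators $-\frac12\partial_x^2+mx\partial_x$ for the longitudinal ones. It is diagonal in a basis of Hermite polynomials. Its only ground state is $\Psi_0$, and its excitation energies are sums of the positive quantities $E$ and $m$.

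Rayleigh-Schr\"odinger theory therefore yields a unique eigenvalue $\mathcal E_0$ that continues the free ground state energy. Its right eigenvector $\Psi\in\mathcal P$ and its left eigenfunctional $\Psi^*$ are unique up to normalization. The normalized Dyson series on the infinite time axis projects on these,
\begin{equation}
Z_C=\frac{\Psi^*\Big(\mathrm T\,e^{-\int d\tau\,[H(\tau)+B\cdot\partial_q-\mathcal E_0]}\,\Psi\Big)}{\Psi^*(\Psi)} .
\label{GL}
\end{equation}

The invariant elements of $\mathcal P$ are the functionals $\psi(\tq)$, taken at $u=0$, where the coefficients of $\psi$ are polynomials in the transverse field times $\Psi_0$. This subspace is preserved by $H$ and $H(\tau)$, because gauge transformations are isometries and $V$, $U$ and $X$ are invariant. On this subspace $H_m=H$.

Perturbation theory for $H$ within the subspace gives the ground state $|0\rangle$ of the operator theory. It is an eigenvector of $H_m$ that continues $\Psi_0$, so by uniqueness it equals $\Psi$. All states that occur in Eq.~(\ref{GL}) are therefore invariant, and $B\cdot\partial_q$ can be dropped.

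Finally, the restriction of $\Psi^*$ to the invariant subspace is a nonzero left eigenfunctional of $H$ with eigenvalue $\mathcal E_0$. It is therefore proportional to $\langle0|$. This gives Eq.~(\ref{main}).

\end{document}
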